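# Sharp error bounds for pipelined conjugate gradients in finite precision arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case accuracy of the pipelined conjugate gradient method of Ghysels and Vanroose when its linear-algebra kernels have relative error $\varepsilon$. Let $\kappa$ be the condition number and $\delta=\varepsilon\kappa^{9/4}$. We (i) prove that, if $\delta$ is below an absolute constant, the method reaches relative error $O(\delta\log(1/\delta))$ in $O(\sqrt\kappa\log(1/\delta))$ steps, and (ii) construct runs in which no iterate does better. For the single-reduction method of Chronopoulos and Gear the corresponding exponent is $5/4$, so pipelining costs one factor of $\kappa$. We also give Greenbaum-type backward models for both methods. This answers, for these two variants, a question left open by Greenbaum, Liu and Chen and by Chen and Carson.

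## 1. Introduction

Let $A\in\mathbb R^{n\times n}$ be symmetric positive definite with condition number $\kappa$, let $b\neq0$, and let $x_\star=A^{-1}b$. In exact arithmetic, the conjugate gradient method (CG) [HS52] has mutually orthogonal residuals and reduces the $A$-norm of the error by a factor $\tau$ in $O(\sqrt\kappa\log(1/\tau))$ steps.

Each step of the usual implementation computes two inner products in sequence. On a parallel machine, each of them is a global reduction. Chronopoulos and Gear [CG89] merged the two reductions into one; we call their method CG-CG. Ghysels and Vanroose [GV14] also update the product of $A$ with the residual by a recurrence, so that the reduction can overlap with the matrix–vector product. Their method is known as *pipelined CG*, and we call it GV-CG. Both are stated in Algorithm 1.

The methods agree in exact arithmetic, but not in the presence of rounding errors. GV-CG often stagnates many orders of magnitude above standard CG, and even its recursively updated residual can stop decreasing. Two lines of work address this.

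The first concerns attainable accuracy. Following Greenbaum [Gre97], Cools et al. [CYAGV18] and Carson et al. [CRSTT18] expressed the gap between the true and updated residuals as a sum of amplified local errors. The amplification factors depend on the computed coefficients. These formulas therefore give no a priori bound, and they do not show that the updated residual ever becomes small.

The second concerns the rate of convergence. Greenbaum [Gre89] showed that a perturbed CG run behaves like an exact run on a larger matrix with nearby eigenvalues, under two conditions: the residuals nearly satisfy a three-term recurrence, and consecutive residuals are nearly orthogonal. Greenbaum, Liu and Chen [GLC21] measured these quantities for CG-CG and GV-CG, but did not bound them. Chen and Carson [CC20, §3] point out that the conditions remain to be proved for all of the variants they discuss.

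Recent error bounds for the Hestenes–Stiefel implementation [BCM25, Sin26] do not cover either method. We know of no earlier proof that GV-CG converges in finite precision.

### 1.1. Aim and organization

Our aim is to bound both methods in terms of $\varepsilon$ and $\kappa$ alone. We measure an iterate by

$$
\operatorname{res}(x)=\frac{\|b-Ax\|}{\|A\|\|x_\star\|},\qquad
\operatorname{err}(x)=\frac{\|x_\star-x\|}{\|x_\star\|}\quad\text{or}\quad\frac{\|x_\star-x\|_A}{\|x_\star\|_A}.
$$

Every statement about $\operatorname{err}$ holds for both choices. With $\delta=\varepsilon\kappa^{9/4}$, the upper bounds are as follows, up to absolute constants.

| | hypothesis | steps | $\operatorname{err}$ | $\operatorname{res}$ |
|---|---|---|---|---|
| GV-CG | $\delta$ small | $\sqrt\kappa\log\frac1\delta$ | $\delta\log\frac1\delta$ | $\varepsilon\kappa^{5/4}(\kappa^{1/4}+\log\frac1\delta)$ |
| CG-CG | $\varepsilon\kappa^2$ small | $\sqrt\kappa\log\frac1\varepsilon$ | $\varepsilon\kappa(\kappa^{1/4}+\log\frac1\varepsilon)$ | $\varepsilon\sqrt\kappa\log\frac1\varepsilon$ |

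For GV-CG, the hypothesis and both accuracy bounds are optimal up to constants. For CG-CG, the exponent $5/4$ in $\operatorname{err}$ is optimal.

We treat the unpreconditioned methods with zero initial guess. The upper bounds concern the best iterate within the stated number of steps. Optimality refers to the error model of Assumption 2.1, not to a particular rounding mode.

Section 2 fixes the model, and Section 3 bounds the local errors. Section 4 proves a convergence result for perturbed recurrences, which Section 5 applies to the two methods. Section 6 gives the backward models, and Section 7 the lower bounds.

### 1.2. Notation

We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. For a vector, $O(Y)$ refers to its norm. No dependence on $n$, $\kappa$ or the iteration count is hidden. The letter $c$ denotes a sufficiently small absolute constant, and $\|\cdot\|$ is the Euclidean or spectral norm.

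> **Algorithm 1** (CG-CG and GV-CG).
> Set $x_0=0$, $r_0=b$, $w_0=\mathrm{fl}(Ar_0)$ and $p_{-1}=s_{-1}=z_{-1}=0$. For $j=0,1,\dots$:
>
> 1. Stop if $r_j=0$. Otherwise $\nu_j=\mathrm{fl}(r_j^Tr_j)$ and $\eta_j=\mathrm{fl}(r_j^Tw_j)$.
> 2. $\beta_j=\mathrm{fl}(\nu_j/\nu_{j-1})$ and $\mu_j=\mathrm{fl}(\eta_j-(\beta_j/\alpha_{j-1})\nu_j)$, with $\beta_0=0$ and $\mu_0=\eta_0$.
> 3. Stop if $\mu_j\le0$ (breakdown). Otherwise $\alpha_j=\mathrm{fl}(\nu_j/\mu_j)$.
> 4. $p_j=\mathrm{fl}(r_j+\beta_jp_{j-1})$ and $s_j=\mathrm{fl}(w_j+\beta_js_{j-1})$.
> 5. $x_{j+1}=\mathrm{fl}(x_j+\alpha_jp_j)$ and $r_{j+1}=\mathrm{fl}(r_j-\alpha_js_j)$.
> 6. In CG-CG, $w_{j+1}=\mathrm{fl}(Ar_{j+1})$.
>    In GV-CG, $z_j=\mathrm{fl}(\mathrm{fl}(Aw_j)+\beta_jz_{j-1})$ and $w_{j+1}=\mathrm{fl}(w_j-\alpha_jz_j)$.

## 2. Setup

### 2.1. Arithmetic

**Assumption 2.1** (Arithmetic kernels). *For some $0<\varepsilon\le c$, each scalar operation has relative error at most $\varepsilon$, and*

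$$
\begin{aligned}
|\mathrm{fl}(x^Ty)-x^Ty|&\le\varepsilon\|x\|\|y\|,\\
\|\mathrm{fl}(x+\alpha y)-(x+\alpha y)\|&\le\varepsilon(\|x\|+|\alpha|\|y\|),\\
\|\mathrm{fl}(Ax)-Ax\|&\le\varepsilon\|A\|\|x\|.
\end{aligned}
$$

Barring overflow and underflow, floating point arithmetic satisfies this with $\varepsilon$ equal to the unit roundoff times a low-degree polynomial in $n$ [Hig02]. A *run* is any execution of Algorithm 1 that obeys the assumption. A run for $\varepsilon$ is also a run for every larger $\varepsilon$.

The assumption is invariant under scaling of $A$ and $b$. In the proofs of Sections 3–6 we therefore take $\|A\|=\|x_\star\|=1$. Then $\lambda_{\min}(A)=1/\kappa$ and $1/\kappa\le\|b\|\le1$.

### 2.2. The computed recurrence

Suppose $k$ steps have been completed, so that $r_j\ne0$ and $\alpha_j>0$ for $j<k$. Define

$$
\rho_j=\|r_j\|,\quad v_j=\frac{r_j}{\rho_j},\quad \omega_j=\alpha_j\rho_j^2,\quad
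\sigma_j=\sum_{i\le j}\frac1{\rho_i^2},\quad m_j=\sum_{i\le j}\frac{r_i}{\rho_i^2},
$$

$$
d_j=\frac{\rho_j^2}{\omega_j}=\frac1{\alpha_j},\qquad \ell_j=\frac{\rho_j^2}{\omega_{j-1}},\qquad a_j=d_j+\ell_j .
$$

We set $1/\omega_{-1}=0$, and other terms with index $-1$ are zero. If $r_k\neq0$, then $v_k,\sigma_k,m_k$ and $\ell_k$ are defined as well.

For a sequence of vectors $U_0,\dots,U_k$ and $j<k$, put

$$
(\mathcal LU)_j=d_j(U_j-U_{j+1})-\ell_j(U_{j-1}-U_j).
$$

Dividing by $\rho_j^2$ gives a telescoping expression, so

$$
U_j-U_{j+1}=\omega_j\sum_{i\le j}\frac{(\mathcal LU)_i}{\rho_i^2}.\tag{2.1}
$$

These definitions use only the vectors $r_j$ and the positive numbers $\omega_j$. Exact runs can be recognized from the same data.

**Lemma 2.2.** *Let $r_0,\dots,r_k$ be mutually orthogonal, with $r_j\neq0$ and $\omega_j>0$ for $j<k$. Suppose $Br_j=(\mathcal Lr)_j$ for $j<k$. Then in exact arithmetic both variants, applied to $(B,r_0)$, produce the residuals $r_j$, the step lengths $\omega_j/\rho_j^2$, and the iterates $x_j=\sum_{i<j}\omega_im_i$.*

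*Proof.* Without errors, both variants have $w_j=Br_j$. Induct on $j$. Orthogonality gives $\eta_j/\nu_j=a_j$, and $\beta_j/\alpha_{j-1}=\ell_j$, so $\alpha_j=1/d_j$. Line 4 then gives $p_j=\rho_j^2m_j$ and $s_j=d_j(r_j-r_{j+1})$. Line 5 returns the next terms. ∎

## 3. Local errors

We bound three quantities:

$$
f_j=\frac{(\mathcal Lr)_j}{\rho_j}-Av_j,\qquad
\pi_j=\frac{r_j^Tr_{j+1}}{\omega_j},\qquad
g_j=w_j-Ar_j .
$$

The first two are the defects in Greenbaum's two conditions. The third is what distinguishes the variants. Expanding the definition of $\mathcal L$ gives

$$
v_j^T(\mathcal Lr)_j/\rho_j=a_j-\pi_j-\pi_{j-1}.\tag{3.1}
$$

We also put

$$
\Omega_j=\sum_{i=j}^{k-1}\omega_i,\qquad y_j=\Omega_j/\rho_j .
$$

In exact arithmetic, the $y_j$ are the coordinates of $x_k$ in the basis $v_0,\dots,v_{k-1}$.

**Lemma 3.1** (Coefficients). *Suppose $j$ steps have been completed, $r_j\ne0$, and $\|g_j\|\le\rho_j$. Then*

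$$
\mu_j/\rho_j^2=v_j^Tw_j/\rho_j-\ell_j+O(\varepsilon(1+\ell_j)).\tag{3.2}
$$

*If $\mu_j>0$, then $a_j=v_j^Tw_j/\rho_j+O(\varepsilon)$ and $d_j,\ell_j\le3$.*

*Proof.* Since $\|w_j\|\le2\rho_j$, we have $\eta_j=r_j^Tw_j+O(\varepsilon\rho_j^2)$. The computed value of $(\beta_j/\alpha_{j-1})\nu_j$ is $\rho_j^2\ell_j(1+O(\varepsilon))$. This proves (3.2).

If $\mu_j>0$, then (3.2) forces $\ell_j\le3$. Moreover $d_j=(\mu_j/\rho_j^2)(1+O(\varepsilon))$, which gives the formula for $a_j$ and hence $d_j\le a_j\le3$. ∎

**Theorem 3.2** (Local error bounds). *Suppose $k\ge1$ steps have been completed and $\|g_j\|\le\rho_j$ for $j<k$. Then, for $j<k$,*

$$
f_j=g_j/\rho_j+O(\varepsilon),\qquad|\pi_j|\lesssim(j+1)\varepsilon .
$$

*For $j\le k$, CG-CG has $\|g_j\|\le\varepsilon\rho_j$, and GV-CG has*

$$
\|g_j\|\lesssim\varepsilon\sum_{i<k}y_i.\tag{3.3}
$$

*Proof.* The bound on $g_j$ for CG-CG is part of Assumption 2.1.

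*Step 1: eliminating an auxiliary vector.* Let $(U_j,S_j,W_j)$ be $(r_j,s_j,w_j)$ or, for GV-CG, $(w_j,z_j,\mathrm{fl}(Aw_j))$. In either case $\|U_j\|,\|W_j\|\lesssim\rho_j$ for $j<k$.

Put $\bar\beta_j=\rho_j^2/\rho_{j-1}^2$ and $\bar\beta_0=0$. Then $\beta_j=\bar\beta_j(1+O(\varepsilon))$ and $\bar\beta_jd_{j-1}=\ell_j$. The algorithm gives

$$
\begin{aligned}
S_j&=W_j+\bar\beta_jS_{j-1}+O(\varepsilon)(\|W_j\|+\bar\beta_j\|S_{j-1}\|),\\
d_j(U_j-U_{j+1})&=S_j+O(\varepsilon)(d_j\|U_j\|+\|S_j\|).
\end{aligned}
$$

By Lemma 3.1, $\ell_j\rho_{j-1}=(\ell_jd_{j-1})^{1/2}\rho_j\le3\rho_j$. The second relation at index $j-1$ therefore yields

$$
\bar\beta_j\|S_{j-1}\|\lesssim\ell_j(\rho_{j-1}+\rho_j)\lesssim\rho_j.
$$

The first relation then yields $\|S_j\|\lesssim\rho_j$. From the second relation at $j$, subtract $\bar\beta_j$ times the same relation at $j-1$. This gives

$$
(\mathcal LU)_j=W_j+O(\varepsilon\rho_j).\tag{3.4}
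$$

*Step 2: the two defects.* With $U=r$, (3.4) is the claim about $f_j$. Combining it with (3.1) and Lemma 3.1 gives $\pi_j+\pi_{j-1}=O(\varepsilon)$, and hence the bound on $\pi_j$.

*Step 3: the gap in GV-CG.* Both instances of (3.4) together give

$$
(\mathcal Lg)_j=(\mathcal Lw)_j-A(\mathcal Lr)_j=O(\varepsilon\rho_j).
$$

Summing (2.1) shows that $\|g_j-g_0\|\lesssim\varepsilon\sum_{i<k}\Omega_i/\rho_i$ for $j\le k$. Finally, $\|g_0\|\le\varepsilon\rho_0\le3\varepsilon y_0$. ∎

*Remark 3.3.* The propagation of $g_j$ through the recurrences appears, in expanded form, in [CYAGV18, CRSTT18, GLC21]. The accumulation of $\pi_j$ is familiar from Paige's analysis of Lanczos variants [Pai76]. What we need beyond this is an a priori bound on $\sum y_i$, and that requires a convergence proof.

## 4. Convergence of a perturbed recurrence

In this section $r_0=b,r_1,\dots,r_k$ and $\omega_0,\dots,\omega_{k-1}>0$ are arbitrary, with $r_j\ne0$ for $j<k$. Put

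$$
h_j=A^{-1}r_j,\qquad E_j=r_j^Th_j,\qquad\psi_j=\sum_{i\le j}f_i/\rho_i .
$$

### 4.1. Approach sketch

In exact arithmetic, $\|m_j\|^2=\sigma_j$ and $m_j^Th_j=\sigma_jE_j$. Cauchy–Schwarz then gives $\sigma_jE_j\le\kappa$. This inequality forces $\sigma_j$ to double every $O(\sqrt\kappa)$ steps.

We follow the defects in these identities. Each obeys a one-step recurrence driven by $f_j$ and $\pi_j$, so global orthogonality is never needed.

The unperturbed identities go back to Hestenes and Stiefel [HS52]. Strakoš and Tichý [ST02] showed that the one for $E_j-E_{j+1}$ needs only local orthogonality. For another derivation of the $\sqrt\kappa$ rate without polynomials, in exact arithmetic, see [KV16].

### 4.2. Identities for the defects

By (2.1),

$$
r_j-r_{j+1}=\omega_j(Am_j+\psi_j).\tag{4.1}
$$

Define

$$
\tau_j=m_{j-1}^Tr_j,\qquad D_j=m_j^TAm_j-\frac1{\omega_j},\qquad\gamma_j=m_{j-1}^Th_j-\sigma_{j-1}E_j .
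$$

Since $m_j=m_{j-1}+r_j/\rho_j^2$, we have

$$
m_j^Tr_j=1+\tau_j,\qquad m_j^Th_j=\sigma_jE_j+\gamma_j,\qquad\|m_j\|^2=\sum_{i\le j}\frac{1+2\tau_i}{\rho_i^2}.\tag{4.2}
$$

Expanding $m_j^TAm_j$, and using (4.1) at index $j-1$, gives

$$
m_j^TAm_j=D_{j-1}+\frac{v_j^TAv_j-\ell_j+2\pi_{j-1}}{\rho_j^2}-2\psi_{j-1}^T(m_j-m_{j-1}).\tag{4.3}
$$

This also holds for $j=k$ if $r_k\neq0$. For $j<k$, (3.1) reads $v_j^TAv_j=a_j-\pi_j-\pi_{j-1}-v_j^Tf_j$. Substitute this into (4.3), subtract $1/\omega_j=d_j/\rho_j^2$, and sum:

$$
D_j=\sum_{i\le j}\frac{\pi_{i-1}-\pi_i}{\rho_i^2}-\sum_{i\le j}\frac{f_i^T}{\rho_i}\Big(\frac{v_i}{\rho_i}+2m_j-2m_i\Big).\tag{4.4}
$$

Next, take the inner product of (4.1) with $m_j$, $h_j+h_{j+1}$, $A^{-1}m_j$ and $A^{-1}(h_j+h_{j+1})$ in turn, and use (4.2). With $\chi_j=\tau_j+\tau_{j+1}+\psi_j^T(h_j+h_{j+1})$, we obtain

$$
\tau_{j+1}-\tau_j=-\omega_j(D_j+m_j^T\psi_j),\tag{4.5}
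$$

$$
E_j-E_{j+1}=\omega_j(1+\chi_j),\tag{4.6}
$$

$$
\gamma_{j+1}-\gamma_j=\omega_j\big(\sigma_j(1+\chi_j)-\|m_j\|^2-m_j^TA^{-1}\psi_j\big),\tag{4.7}
$$

$$
\|h_j\|^2-\|h_{j+1}\|^2=\omega_j\big(\sigma_j(E_j+E_{j+1})+\gamma_j+\gamma_{j+1}+\psi_j^TA^{-1}(h_j+h_{j+1})\big).\tag{4.8}
$$

### 4.3. A priori bounds

Let $\theta\le1/200$ be a small absolute constant, fixed in the next proof.

**Definition 4.1.** Given $\Sigma>0$, put $t_j=(\sigma_j/\Sigma)^{1/8}$ and $\phi_j=\theta t_j/\kappa$. The first $k$ steps are *$\Sigma$-admissible* if $\sigma_{k-1}\le\Sigma$ and, for all $j<k$,

$$
\Big(\sum_{i\le j}\|f_i\|^2\Big)^{1/2}\le\phi_j,\qquad|\pi_j|\le\phi_j .
$$

The defects may thus grow as the residual falls. This resembles the relaxation strategies for inexact Krylov methods [BF05, ES04].

Since $\rho_0\le1$, every $\sigma_j$ is at least $1$. For an integer $s\ge0$, we call the set of $j<k$ with $2^s\le\sigma_j<2^{s+1}$ *level $s$*.

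**Proposition 4.2.** *Suppose the first $k$ steps are $\Sigma$-admissible. Then:*

1. *for $j<k$, we have $a_j\le2$, $\|m_j\|^2\le2\sigma_j$ and $E_j-E_{j+1}\ge\omega_j/2$;*
2. *$\sigma_jE_j\le3\kappa$ for every $j\le k$ with $r_j\ne0$;*
3. *$v_k^TAv_k-\ell_k\ge1/(2\kappa)$ if $r_k\ne0$;*
4. *$\max_{j\le k}\|h_j\|\lesssim1$ and $\sum_{j<k}y_j^2\lesssim1$.*

*Proof.* Implied constants in this proof do not depend on $\theta$. By (3.1), $a_j\le1+3\theta\le2$.

We show by induction that $|\tau_i|\le1/8$ and $|\gamma_i|\le\kappa$ for all $i\le k$. Both quantities vanish at $i=0$. Assume the bounds for all $i\le j$, where $j<k$. In Steps 1a–1d, $i$ ranges over $0,\dots,j$.

*Step 1a: the key inequality.* By (4.2), $\frac34\sigma_i\le\|m_i\|^2\le\frac54\sigma_i$. Since $\|h_i\|^2\le\kappa E_i$, (4.2) also gives

$$
\sigma_iE_i\le\big(\tfrac54\kappa\,\sigma_iE_i\big)^{1/2}+\kappa .
$$

Hence $\sigma_iE_i\le3\kappa$ and $\|h_i\|\le2\kappa/\sqrt{\sigma_i}$.

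*Step 1b: the step lengths.* Cauchy–Schwarz gives

$$
\|\psi_i\|\le\sum_{l\le i}\|f_l\|/\rho_l\le\phi_i\sqrt{\sigma_i}.
$$

So (4.4) yields $|D_i|\le8\phi_i\sigma_i$. As $m_i^TAm_i\ge\frac34\sigma_i/\kappa$, it follows that $\omega_i\sigma_i\le2\kappa$.

*Step 1c: decrease of $E_i$.* By (4.5),

$$
|\tau_{i+1}-\tau_i|\le10\phi_i\omega_i\sigma_i\le20\theta.\tag{4.9}
$$

By (4.1), $\|h_i-h_{i+1}\|\le3\kappa/\sqrt{\sigma_i}$, so $\|h_i+h_{i+1}\|\le7\kappa/\sqrt{\sigma_i}$. Therefore

$$
|\chi_i|\le|\tau_i|+|\tau_{i+1}|+7\theta t_i\le\tfrac12.\tag{4.10}
$$

Now (4.6) gives $E_i-E_{i+1}\ge\omega_i/2$, and so

$$
\omega_i+\dots+\omega_j\le2E_i\le6\kappa/\sigma_i.
$$

*Step 1d: closing the induction.* Apply the last inequality at the first index of a level. It shows that the indices $l\le j$ of one level contribute at most $12\kappa$ to $\sum\omega_l\sigma_l$. The weights $t_l$ grow geometrically with the level, so

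$$
\sum_{l\le i}t_l\omega_l\sigma_l\lesssim\kappa t_i.\tag{4.11}
$$

Summing the first bound in (4.9) gives $|\tau_{i+1}|\lesssim\theta t_i$. By (4.2) and (4.10), we then have $\big|\|m_i\|^2-\sigma_i\big|\lesssim\theta t_i\sigma_i$ and $|\chi_i|\lesssim\theta t_i$. Also $|m_i^TA^{-1}\psi_i|\lesssim\theta t_i\sigma_i$. So (4.7) yields

$$
|\gamma_{i+1}-\gamma_i|\lesssim\theta t_i\omega_i\sigma_i.\tag{4.12}
$$

By (4.11), $|\gamma_{j+1}|\lesssim\theta\kappa$. For small $\theta$, this completes the induction. Step 1a now applies to $i=k$ as well if $r_k\ne0$. This proves claims 1 and 2.

*Step 2: the next pivot.* Use (4.3) with $j=k$. Since $\|m_k-m_{k-1}\|=1/\rho_k\le\sqrt{\sigma_k}$,

$$
\frac{v_k^TAv_k-\ell_k}{\rho_k^2}\ge\Big(\frac34-12\theta\Big)\frac{\sigma_k}\kappa .
$$

Claim 3 follows because $\rho_k^2\sigma_k\ge1$.

*Step 3: Euclidean norms.* Let

$$
Q=\sum_{j<k}\omega_j\sigma_j(E_j+E_{j+1}),\qquad H=\max_{j\le k}\|h_j\|.
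$$

The sequence $\Omega_j$ decreases, and $\Omega_j\le2E_j$. Summation by parts therefore gives, for $i<k$,

$$
\sigma_i\Omega_i^2\le\sum_{j<k}y_j^2=\sum_{j<k}\omega_j\sigma_j(\Omega_j+\Omega_{j+1})\le2Q.\tag{4.13}
$$

So each level contributes $O(\sqrt Q)$ to $\sum\omega_j\sqrt{\sigma_j}$. Summing over the levels with the weights $t_j$,

$$
\sum_{j<k}\omega_j|\psi_j^TA^{-1}(h_j+h_{j+1})|\le2\theta H\sum_{j<k}t_j\omega_j\sqrt{\sigma_j}\lesssim\theta H\sqrt Q .
$$

By (4.12),

$$
\sum_{j<k}\omega_j(|\gamma_j|+|\gamma_{j+1}|)\lesssim\theta\sum_{i<k}\omega_i\sigma_i\Omega_i\lesssim\theta Q .
$$

Sum (4.8) once up to $k$, and once up to the index that attains $H$. Since $\|h_0\|=1$, adding the results gives $H^2+Q\le2+O(\theta)(H^2+Q)$. For small $\theta$ we get $H^2+Q\le4$, and claim 4 follows from (4.13). ∎

**Corollary 4.3.** *Suppose the first $k\ge1$ steps are $\Sigma$-admissible, and let $\Lambda=1+\max\{0,\log(\sigma_{k-1}/\kappa^2)\}$. Then each level has $O(\sqrt\kappa)$ elements, and*

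$$
k\lesssim\sqrt\kappa\,\Lambda,\qquad\sum_{j<k}y_j\lesssim\kappa^{1/4},\qquad\sum_{j<k}\frac{y_j}{\rho_j}\lesssim\kappa\Lambda .
$$

*Moreover, $\rho_j\le1$ for $j\le k$, and $\sum_{j\le k}\rho_j^2\le5$.*

*Proof.* We have $\rho_j^2\le E_j\le E_0\le1$. For $j<k$ we also have $\rho_j^2=d_j\omega_j\le2\omega_j$. Since $\Omega_0\le2E_0$, the last two claims follow.

Let level $s$ have $n_s\geq1$ elements and first index $i$. Put $B_s=\min\{\kappa,2^{s/2}\}$. Proposition 4.2 and (4.13) give $\Omega_i\lesssim2^{-s}B_s$. On this level, $\sum\rho_j^{-2}\le2^{s+1}$ and $\sum\rho_j^2\le2\Omega_i$. By Cauchy–Schwarz, with sums over the level,

$$
n_s\lesssim B_s^{1/2},\qquad
\sum y_j\le\Omega_i(n_s2^{s+1})^{1/2}\lesssim2^{-s/2}B_s^{5/4},\qquad
\sum\frac{y_j}{\rho_j}\lesssim B_s .
$$

Now sum over $0\le s\le\log_2\sigma_{k-1}$, splitting the range at $2^{s/2}=\kappa$. ∎

## 5. Convergence and attainable accuracy

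We first pass from the updated residual to the true error.

**Lemma 5.1.** *If the first $k\ge1$ steps of a run are $\Sigma$-admissible and $k\varepsilon\le c$, then*

$$
x_\star-x_k=h_k+A^{-1}\sum_{j<k}y_jf_j+O(k\varepsilon).
$$

*Proof.* Let $\hat x_J=\sum_{j<J}\omega_jm_j$. By (4.1),

$$
x_\star-\hat x_J=h_J+A^{-1}\sum_{j<J}\omega_j\psi_j .
$$

For $J=k$, the last sum equals $\sum_{j<k}y_jf_j$. For every $J\le k$, its norm is at most $\sum_{j<k}y_j\|f_j\|\lesssim1/\kappa$. Thus $\|\hat x_J\|\lesssim1$, and it remains to compare $x_k$ with $\hat x_k$.

The vectors $\tilde m_j=p_j/\rho_j^2$ satisfy

$$
\tilde m_j=\tilde m_{j-1}+r_j/\rho_j^2+O(\varepsilon)(\rho_j^{-1}+\|\tilde m_{j-1}\|).
$$

As $k\varepsilon\le c$, induction gives $\|\tilde m_j\|\le3\sqrt{\sigma_j}$ and $\|\tilde m_j-m_j\|\lesssim\varepsilon\sum_{i\le j}\sqrt{\sigma_i}$. By (4.13), $\Omega_i\sqrt{\sigma_i}\lesssim1$. Therefore

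$$
\omega_j\|\tilde m_j\|\lesssim1,\qquad\sum_{j<k}\omega_j\|\tilde m_j-m_j\|\lesssim k\varepsilon .
$$

Finally, $x_{j+1}=x_j+\omega_j\tilde m_j+O(\varepsilon)(\|x_j\|+1)$. A second induction gives $\|x_J-\hat x_J\|\lesssim k\varepsilon$ for all $J\le k$. ∎

For GV-CG, the local bound (3.3) needs Corollary 4.3, which in turn needs the local bounds. We establish the two together, one step at a time.

**Proposition 5.2.** *Let $c_1$ be a sufficiently small absolute constant.*

- *For GV-CG, assume $\varepsilon\kappa^{9/4}\le c$ and put $\Sigma=c_1^2/(\varepsilon\kappa^{5/4})^2$.*
- *For CG-CG, assume $\varepsilon\kappa^2\le c$ and put $\Sigma=\varepsilon^{-2}$.*

*Then every run reaches, without breakdown, a first index $K\ge1$ with $r_K=0$ or $\sigma_K>\Sigma$. Its first $K$ steps are $\Sigma$-admissible, and $\|g_j\|\le\rho_j$ for $j<K$. For GV-CG,*

$$
\|f_j\|\lesssim\varepsilon\kappa^{1/4}/\rho_j,\qquad j<K.\tag{5.1}
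$$

*Proof.* We choose $c$ small in terms of $c_1$, so that $\sigma_0\le\kappa^2\le\Sigma/2$.

Suppose that $k\ge0$ steps have been completed, that they are $\Sigma$-admissible, and that $\|g_j\|\le\rho_j$ for $j<k$. Suppose also that $r_k\ne0$ and $\sigma_k\le\Sigma$. We extend the first three properties to $k+1$ steps.

*Step 1: no breakdown.* For GV-CG, (3.3) and Corollary 4.3 give $\|g_j\|\lesssim\varepsilon\kappa^{1/4}$ for $j\le k$. (For $k=0$, use $\|g_0\|\le\varepsilon$.) Hence

$$
\|g_k\|/\rho_k\lesssim\varepsilon\kappa^{1/4}\sqrt\Sigma=c_1/\kappa .
$$

For CG-CG, $\|g_k\|/\rho_k\le\varepsilon$. In both cases we may assume $\|g_k\|/\rho_k\le1/(8\kappa)$.

Claim 3 of Proposition 4.2 implies $\ell_k\le1$. Together with (3.2), it gives

$$
\frac{\mu_k}{\rho_k^2}\ge\frac1{2\kappa}-\frac1{8\kappa}-O(\varepsilon)>0 .
$$

So step $k$ is completed, and Theorem 3.2 applies to $k+1$ steps.

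*Step 2: admissibility for GV-CG.* Since $\rho_j\le1$, Theorem 3.2 gives (5.1) for $j\le k$. By Cauchy–Schwarz and Corollary 4.3, $k+1\le\sqrt{5\sigma_k}$. So both $(\sum_{j\le k}\|f_j\|^2)^{1/2}$ and $|\pi_k|$ are

$$
\lesssim\varepsilon\kappa^{1/4}\sqrt{\sigma_k}=\frac{c_1}\kappa\Big(\frac{\sigma_k}\Sigma\Big)^{1/2}.
$$

For small $c_1$, they are at most $\phi_k$.

*Step 3: admissibility for CG-CG.* Here both quantities are $O((k+1)\varepsilon)$. Corollary 4.3 gives $k+1\lesssim\sqrt\kappa\,\sigma_k^{1/8}$. So they are $O((\varepsilon\kappa^2)^{3/4}t_k/\kappa)$, which is at most $\phi_k$ for small $c$.

Corollary 4.3 bounds the number of admissible steps, so the induction ends at a finite $K$. ∎

**Theorem 5.3** (Convergence and accuracy).

(a) *If $\delta=\varepsilon\kappa^{9/4}\le c$, every run of GV-CG produces an iterate $x_J$ with $1\le J\lesssim\sqrt\kappa\log(1/\delta)$ and*

$$
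\operatorname{err}(x_J)\lesssim\delta\log(1/\delta),\qquad
\operatorname{res}(x_J)\lesssim\varepsilon\kappa^{5/4}\big(\kappa^{1/4}+\log(1/\delta)\big).
$$

(b) *If $\varepsilon\kappa^2\le c$, every run of CG-CG produces an iterate $x_J$ with $1\le J\lesssim\sqrt\kappa\log(1/\varepsilon)$ and*

$$
\operatorname{err}(x_J)\lesssim\varepsilon\kappa\big(\kappa^{1/4}+\log(1/\varepsilon)\big),\qquad
\operatorname{res}(x_J)\lesssim\varepsilon\sqrt\kappa\log(1/\varepsilon).
$$

*Proof.* Take $\Sigma$ and $K$ from Proposition 5.2. If $r_K=0$, let $J=K$.

Otherwise, consider the indices $j\le K$ with $\sigma_j>\Sigma/2$. They exclude $0$. Apart from $K$, they lie in at most two levels, so there are $O(\sqrt\kappa)$ of them. Their values of $\rho_j^{-2}$ sum to at least $\Sigma/2$. Let $J$ be the one with the smallest $\rho_j$.

In either case, using claim 2 of Proposition 4.2,

$$
\rho_J^2\lesssim\sqrt\kappa/\Sigma,\qquad E_J\le6\kappa/\Sigma .
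$$

Apply Corollary 4.3 with $k=J$. We have $\Lambda\lesssim\log(1/\delta)$ in case (a) and $\Lambda\lesssim\log(1/\varepsilon)$ in case (b). This bounds $J$ and shows that $J\varepsilon$ is small, so Lemma 5.1 applies.

Put $R=\sum_{j<J}y_j\|f_j\|$. Both versions of $\operatorname{err}(x)$ are at most $\sqrt\kappa\,\|x_\star-x\|_A$. Hence

$$
\operatorname{err}(x_J)\lesssim\kappa\Sigma^{-1/2}+\kappa R+\sqrt\kappa J\varepsilon,\qquad
\operatorname{res}(x_J)\lesssim\kappa^{1/4}\Sigma^{-1/2}+R+J\varepsilon .
$$

In case (a), (5.1) gives $R\lesssim\varepsilon\kappa^{1/4}\sum y_j/\rho_j\lesssim\varepsilon\kappa^{5/4}\Lambda$. In case (b), $R\lesssim\varepsilon\sum y_j\lesssim\varepsilon\kappa^{1/4}$. Substituting the values of $\Sigma$ proves the theorem. ∎

*Remark 5.4.* We may apply the theorem with a larger $\varepsilon$. So any tolerance $\tau$ between the stated error and a small constant is reached in $O(\sqrt\kappa\log(1/\tau))$ steps. Rounding errors thus preserve the classical worst-case iteration count, up to a constant factor, until the limiting accuracy.

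## 6. A backward model

For favorable spectra, CG converges faster than the $\sqrt\kappa$ bound suggests. To describe such runs, we combine the local bounds with a construction of Chen [Che26], which builds on Greenbaum [Gre89] and Paige [Pai10].

**Lemma 6.1** ([Che26, §3.2 and §§5.2–5.4]). *Let $V_{k+1}=[V_k,\bar v_k]=[\bar v_0,\dots,\bar v_k]$ have unit columns. Let $\underline T\in\mathbb R^{(k+1)\times k}$ be tridiagonal, with symmetric leading block and subdiagonal entries $o_j\ge0$. Put*

$$
F=AV_k-V_{k+1}\underline T,\qquad P=\max_{j<k}o_j|\bar v_j^T\bar v_{j+1}|.
$$

*Then there are a symmetric $\Delta$, and a matrix $\widehat V_{k+1}$ with orthonormal columns and first column $(\bar v_0,0,\dots,0)$, such that*

$$
(I_{k+1}\otimes A+\Delta)\widehat V_k=\widehat V_{k+1}\underline T,\qquad\|\Delta\|\lesssim k^3(\|F\|+P).
$$

Chen states this for computed Lanczos vectors, but his proof uses only the data above. The power $k^3$ comes from four inequalities in that proof. In his notation, they are $\|\bar M_k\|\le2k(P+\|F\|)$, $\|L_k\|\le4\|\bar M_k\|$, $\|\widehat E\|\le\sqrt{k+1}\,(2\|F\|+(2k+1)\sqrt k\|L_k\|)$ and $\|\Delta\|\le2\|\widehat E\|$.

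**Theorem 6.2** (Backward model). *The computed $\alpha_0,\dots,\alpha_{k-1}$ and $\rho_0,\dots,\rho_k$ are the step lengths and residual norms of exact CG for a symmetric matrix $I_{k+1}\otimes A+\Delta$ and the right-hand side $(b,0,\dots,0)$, in each of the following cases.*

(a) *For any $k$ completed steps of CG-CG, with no condition on $\kappa$, and with $\|\Delta\|\lesssim k^4\varepsilon\|A\|$.*

(b) *For GV-CG with $\varepsilon\kappa^{9/4}\le c$ and $1\le k\le K$, where $K$ is as in Proposition 5.2, and with*

$$
\|\Delta\|\lesssim k^4\varepsilon\|A\|\cdot\frac{\|A\|\|x_\star\|}{\min_{j<k}\rho_j}.
$$

*Proof.* Put $\bar v_j=(-1)^jv_j$ and $o_j=\rho_j\rho_{j+1}/\omega_j$. If $r_k=0$, take any unit vector for $\bar v_k$. The definition of $f_j$ becomes

$$
A\bar v_j=o_{j-1}\bar v_{j-1}+a_j\bar v_j+o_j\bar v_{j+1}-(-1)^jf_j,
$$

and $o_j|\bar v_j^T\bar v_{j+1}|=|\pi_j|$.

In case (a), Theorem 3.2 gives $\|F\|+P\lesssim k\varepsilon$. In case (b), (3.3) and claim 4 of Proposition 4.2 give $\|g_j\|\lesssim\sqrt k\,\varepsilon$. Since $\rho_j\le1$, we get $\|F\|+P\lesssim k\varepsilon/\min_{j<k}\rho_j$.

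Apply Lemma 6.1, and let $\hat v_j$ be the columns it provides. The vectors $(-1)^j\rho_j\hat v_j$ satisfy the hypotheses of Lemma 2.2 with $B=I_{k+1}\otimes A+\Delta$. ∎

*Remark 6.3.* By Weyl's inequality, the eigenvalues of the model lie within $\|\Delta\|$ of those of $A$. For GV-CG, our bound on this distance grows as the residual falls. This is consistent with the wider intervals observed in [GLC21]. Remark 7.2 shows that the underlying growth of $f_j$ does occur.

## 7. Lower bounds

After initialization, GV-CG applies $A$ only to the vectors $w_j$, which approximate $Ar_j$. It therefore cannot detect a perturbation of the matrix that is nearly orthogonal to every $w_j$. We construct such a perturbation. In this section we drop the normalization of Section 2.1.

### 7.1. A reference problem

Let $M\ge2$ and $N\ge2M$ be integers, and let $q=1-1/M$. Then $1/4\le q^M\le\exp(-1)$. Let $e_0,\dots,e_N$ be the coordinate vectors of $\mathbb R^{N+1}$. Set $b=e_0$, $r_j=\rho_je_j$, and

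$$
\rho_0=1,\quad\omega_0=M^2,\qquad\rho_j=\sqrt M\,q^{j-1},\quad\omega_j=\rho_j^2\quad(j\ge1).
$$

Define $T=\sum_{j<N}(r_j-r_{j+1})(r_j-r_{j+1})^T/\omega_j$. Equivalently,

$$
\xi^TT\xi=M^{-2}(\xi_0-\sqrt M\xi_1)^2+\sum_{j=1}^{N-1}(\xi_j-q\xi_{j+1})^2 .
$$

Then $\|T\|\le5$, and $T_{jj}\ge1$ for $1\le j<N$. Direct computation gives, for $j<N$,

$$
Tr_j=(\mathcal Lr)_j,\qquad Tm_j=(r_j-r_{j+1})/\omega_j,\qquad Tm_N=0.\tag{7.1}
$$

By Lemma 2.2, exact CG on $(T,b)$ has residuals $r_j$ and iterates $x_j=\sum_{i<j}\omega_im_i$ for $j\le N$. It then stops, because $T_{NN}=\ell_N$ gives $\mu_N=0$.

We shall use the inequality

$$
\|\xi\|^2\le3M^2\,\xi^TT\xi\qquad\text{if }\xi_N=0.\tag{7.2}
$$

To prove it, let $S=\sum_{i=1}^{N-1}(\xi_i-q\xi_{i+1})^2$. For $j\ge1$ we have $\xi_j=\sum_{i=j}^{N-1}q^{i-j}(\xi_i-q\xi_{i+1})$. Young's inequality gives $\sum_{j\ge1}\xi_j^2\le M^2S$, and Cauchy–Schwarz gives $\xi_1^2\le MS$. Finally, $\xi_0^2\le2(\xi_0-\sqrt M\xi_1)^2+2M^2S=2M^2\xi^TT\xi$.

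### 7.2. Pipelined CG

**Theorem 7.1** (Optimality for GV-CG). *For every integer $M\ge2$ and every $0<\varepsilon\le cM^{-9/2}$, there are a system with $\kappa\asymp M^2$ and a run of GV-CG in which every iterate $x_j$ with $j\ge1$ satisfies*

$$
\operatorname{err}(x_j)\gtrsim\delta\log(1/\delta),\qquad
\operatorname{res}(x_j)\gtrsim\varepsilon\kappa^{5/4}\big(\kappa^{1/4}+\log(1/\delta)\big),
$$

*where $\delta=\varepsilon\kappa^{9/4}$. Only the matrix–vector products in this run are inexact.*

*Proof.* *Step 1: the matrix.* The null vector $\bar u=\rho_Nm_N$ of $T$ has entries $\bar u_0=\sqrt Mq^{N-1}$ and $\bar u_j=q^{N-j}$ for $j\ge1$. In particular, $\|\bar u\|^2\le2M$.

We cut $\bar u$ off smoothly near $j=0$. Put $u_j=\zeta_j\bar u_j$, where

$$
\zeta_0=0,\qquad\zeta_j=\sin^2\frac{\pi(j-1)}{2M}\ \ (1\le j\le M),\qquad\zeta_j=1\ \ (j>M).
$$

The last $M$ entries of $u$ are each at least $1/4$, so

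$$
M/16\le\|u\|^2\le M,\qquad u^T\bar u\ge M/16 .
$$

Define

$$
A=T+M^{-3}uu^T .
$$

Then $1\le\|A\|\le6$ and $\lambda_{\min}(A)\le A_{00}=M^{-2}$.

For a lower bound on $\lambda_{\min}(A)$, write $\xi=\xi'+\xi_N\bar u$ with $\xi'_N=0$. By (7.2), $\|\xi'\|^2\le3M^2\xi^TT\xi$. Also $|\xi_N|M/16\le|u^T\xi|+\sqrt M\|\xi'\|$. Hence

$$
\|\xi\|^2\lesssim\|\xi'\|^2+(u^T\xi)^2/M\lesssim M^2\xi^TA\xi .
$$

Thus $\kappa\asymp M^2$, $\|x_\star\|\lesssim M^2$ and $\|x_\star\|_A\lesssim M$, uniformly in $N$.

*Step 2: the run.* We have $(Tu)_0=(Tu)_N=0$ and, for $1\le j<N$,

$$
(Tu)_j=q^{N-j}\big[-(\zeta_{j+1}-2\zeta_j+\zeta_{j-1})-(1-q^2)(\zeta_j-\zeta_{j-1})\big].
$$

The first and second differences of $\zeta$ are $O(M^{-1})$ and $O(M^{-2})$. So $(Tu)_j=O(q^NM^{-2})$, and $(Tu)_j=0$ unless $1\le j\le M+1$.

The exact run of GV-CG on $(T,b)$ multiplies the matrix by $e_0$ and by the vectors $w_j=Tr_j$. We have

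$$
(A-T)e_0=0,\qquad(A-T)w_j=\rho_jM^{-3}(Tu)_j\,u .
$$

For $1\le j\le M+1$ we also have $\|w_j\|\ge\rho_j$. Therefore, for all $j$ and an absolute constant $C_0\ge1$,

$$
\|(A-T)w_j\|\le C_0q^NM^{-9/2}\|A\|\|w_j\| .
$$

Choose the least $N$ with $C_0q^N\le\varepsilon M^{9/2}$. Then the exact run on $(T,b)$ is a run on $(A,b)$ in the sense of Assumption 2.1. For small $c$,

$$
q^N\asymp\delta,\qquad N\asymp M\log(1/\delta),\qquad N\ge8M .
$$

*Step 3: the residuals.* Put $G_j=M^{-3}u^Tx_j$, so that $b-Ax_j=r_j-G_ju$. The vectors $u$ and $m_i$ are nonnegative. For $2M\le i<N$,

$$
\omega_iu^Tm_i\ge\sum_{l=i-M+1}^i\frac{\rho_i^2q^{N-l}}{\rho_l}
=\sqrt M\,q^{N-1}\sum_{s=0}^{M-1}q^{2s}\gtrsim M^{3/2}q^N .
$$

Summing over $i<j$ gives

$$
G_j\gtrsim M^{-1/2}\delta\log(1/\delta)\qquad\text{for }j\ge N/2.\tag{7.3}
$$

Since $|u_j|\le1$ and $\|u\|^2\ge u_N^2+u_{N-1}^2\ge5/4$, the angle between $e_j$ and $u$ is bounded below. So

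$$
\|b-Ax_j\|\gtrsim\rho_j+G_j\sqrt M .
$$

For $j\ge N/2$, this is $\gtrsim\delta(\sqrt M+\log(1/\delta))$. For $1\le j<N/2$, the term $\rho_j\gtrsim\sqrt{M\delta}$ already gives the same bound. Dividing by $\|A\|\|x_\star\|\lesssim M^2$ proves the claim about $\operatorname{res}$.

*Step 4: errors of the late iterates.* Put $G_\star=M^{-3}u^Tx_\star$, so that

$$
Tx_\star=e_0-G_\star u.\tag{7.4}
$$

Multiplying by $m_N^T$ gives

$$
G_\star=\frac1{u^Tm_N}=\frac{\rho_N}{u^T\bar u}\lesssim M^{-1/2}\delta .
$$

For $j\ge N/2$ and small $c$, (7.3) then implies $G_\star\le G_j/2$. Hence

$$
\|x_\star-x_j\|\ge\frac{M^3|G_j-G_\star|}{\|u\|}\gtrsim M^2\delta\log(1/\delta).
$$

*Step 5: errors of the early iterates.* Multiply (7.4) by $m_i^T$ and use (7.1). For $1\le i\le N-2M$,

$$
\frac{(r_i-r_{i+1})^Tx_\star}{\omega_i}=1-\frac{u^Tm_i}{u^Tm_N}\ge1-16q^{2(N-i)}\ge\frac12 .
$$

Let $j_0=\lceil N/2\rceil$. The $M+1$ numbers $r_i^Tx_\star$ with $j_0\le i\le j_0+M$ thus decrease in steps of size $\gtrsim\rho_{j_0}^2$. Their squares sum to $\gtrsim M^3\rho_{j_0}^4$, and so

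$$
\sum_{i\ge j_0}(e_i^Tx_\star)^2\gtrsim M^3\rho_{j_0}^2\gtrsim M^4\delta .
$$

For $j\le j_0$, the iterate $x_j$ vanishes in these coordinates. Therefore $\|x_\star-x_j\|\gtrsim M^2\sqrt\delta\gtrsim M^2\delta\log(1/\delta)$.

Steps 4 and 5 cover all iterates. Since $\|x_\star\|\lesssim M^2$, $\|x_\star\|_A\lesssim M$ and $\|\xi\|_A\gtrsim\|\xi\|/M$, both versions of the bound on $\operatorname{err}$ follow. ∎

*Remark 7.2.* The construction has two further consequences.

First, take $\varepsilon=cM^{-9/2}$. The resulting run is valid for every larger $\varepsilon$, and its error stays above an absolute constant. So the exponent $9/4$ in the hypothesis of Theorem 5.3(a) cannot be lowered.

Second, the run has $f_j=(T-A)e_j=-M^{-3}u_ju$. For $M<j<N$, this gives

$$
\|f_j\|\asymp\frac{\varepsilon M^{5/2}}{\rho_j}\gtrsim\frac{\varepsilon\kappa^{1/4}\|A\|^2\|x_\star\|}{\rho_j},
$$

which matches (5.1). So (5.1) is the exact worst-case extent to which GV-CG violates Greenbaum's recurrence condition.

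### 7.3. The method of Chronopoulos and Gear

**Proposition 7.3.** *For every integer $M\ge2$ and every $0<\varepsilon\le cM^{-5/2}$, there are a system with $\kappa\asymp M^2$ and a run of CG-CG in which every iterate has $\operatorname{err}(x_j)\gtrsim\varepsilon\kappa^{5/4}$.*

*Proof.* Take $N=2M$, $T'=T+e_Ne_N^T$ and $r_{N+1}=0$. Inequality (7.2), with $N+1$ in place of $N$, gives $\lambda_{\min}(T')\ge1/(3M^2)$. By Lemma 2.2, exact CG on $(T',b)$ ends at

$$
x'=\sum_{i\le N}\omega_im_i=(T')^{-1}b .
$$

Its iterates satisfy $e_0^Tx_j\le e_0^Tx'$. For $1\le i\le M$,

$$
e_i^Tx'=\frac{\omega_i+\dots+\omega_N}{\rho_i}\gtrsim M^{3/2}.
$$

Let $u=e_1+\dots+e_M$, $\epsilon'=\varepsilon/(2\sqrt M)$ and $A=T'-\epsilon'uu^T$. For small $c$, we have $\lambda_{\min}(A)\asymp M^{-2}$ and $1/2\le\|A\|\le6$. Also $\|(A-T')e_j\|\le\varepsilon/2$. Since CG-CG multiplies the matrix only by the vectors $r_j=\rho_je_j$, the exact run on $(T',b)$ is a run on $(A,b)$.

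Finally,

$$
e_0^Tx_\star=\max_\xi\,(2e_0^T\xi-\xi^TA\xi)\ge e_0^Tx'+\epsilon'(u^Tx')^2 .
$$

So $\|x_\star-x_j\|\gtrsim\varepsilon M^{9/2}$ for every $j$. As in the proof of Theorem 7.1, this gives $\operatorname{err}(x_j)\gtrsim\varepsilon M^{5/2}$. ∎
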